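\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\cone}{cone}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fP}{\mathfrak P}
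\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Ideals of finite projective dimension]{Derived equivalences and ideals of finite projective dimension with prescribed support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal in a Cohen-Macaulay ring. We show that if $V(I)$ is the support of a module of finite projective dimension, then every power of $I$ contains an ideal of finite projective dimension with the same radical. No assumption is made on the characteristic or on the singularities. It follows that both properties are equivalent to the derived equivalence between modules of finite projective dimension and perfect complexes supported on $V(I)$. We also characterize these closed sets by the positivity of Dutta multiplicities. Over general noetherian rings, we show that the three properties are pairwise inequivalent, one of the examples being built from a K3 surface of finite height. This completely answers a question of Ganapathy and Sane.
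\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring, $I\subseteq R$ an ideal and $Z=V(I)$. Modules are finitely generated unless stated otherwise. We write $\CH_Z$ for the exact category of modules of finite projective dimension supported on $Z$, and $D^b_Z(\mathcal P)$ for the derived category of perfect complexes with homology supported on $Z$. Following \cite{GS1}, the ideal $I$ has \emph{eventually finite projective dimension} (efpd) if the $I$-adic topology is defined by a descending chain of ideals of finite projective dimension. Consider the following conditions.
\begin{enumerate}[(i)]
\item $I$ has efpd.
\item The natural functor $D^b(\CH_Z)\to D^b_Z(\mathcal P)$ is an equivalence.
\item $Z$ is the support of a module of finite projective dimension.
\end{enumerate}
Sanders and Sane \cite{SS} established (ii) for set-theoretic complete intersections. Ganapathy and Sane proved (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in general \cite[Lemma 5.1]{GS1}, and gave applications to $K$-theory in \cite{GS2}. They noted that (iii) forces $R$ to be Cohen-Macaulay at the generic points of $Z$, but not conversely, and they asked whether the other implications can be reversed \cite[Question 5.3]{GS1}. They showed that this is so when $Z$ is the closed point of a local ring. Their main source of ideals with efpd is the theorem of Peskine and Szpiro \cite{PS} on Frobenius powers, which needs prime characteristic and an ideal of finite projective dimension to start from.

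In this article, we answer their question. The answer comes with a numerical criterion, stated in terms of the Dutta multiplicity $\chi_\infty$. An \emph{analytic branch} of $R$ is a ring $\widehat{R_\p}/\fP$, where $\fP$ is a minimal prime of $\widehat{R_\p}$. A \emph{test ring} for $Z$ is the localization of an analytic branch at a minimal prime of the extension of $I$.

\begin{thm}\label{main}
Suppose that $R_\p$ is Cohen-Macaulay for every $\p\in Z$. Then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent to each other and to the following condition.
\begin{enumerate}
\item[\rm(N)] There is a perfect complex $F$, acyclic outside $Z$, such that $\chi_\infty(F\otimes_RB)>0$ for every test ring $B$ for $Z$.
\end{enumerate}
\end{thm}

Thus, over a Cohen-Macaulay ring, supports of modules of finite projective dimension are the same as zero sets of ideals of finite projective dimension, and they are detected in $K_0$. In pure codimension one, this reflects MacRae's construction \cite{Mac} of a Cartier divisor from a module. We record two consequences.

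\begin{cor}\label{maincor}
Let $R$ be a Cohen-Macaulay ring.
\begin{enumerate}[\rm(a)]
\item Every ideal of finite projective dimension has efpd. In particular, \cite[Corollary 1.2(b)]{GS1} holds for $R$ in every characteristic.
\item Suppose that $\Spec\widehat{R_\p}$ is irreducible for all $\p\in Z$, and that $R$ is regular at the generic points of $Z$. Then {\rm(i)--(iii)} hold if and only if some perfect complex $F$, acyclic outside $Z$, has $\sum_i(-1)^i\ell(H_i(F_\q))>0$ at each generic point $\q$ of $Z$.
\end{enumerate}
\end{cor}

Without the Cohen-Macaulay hypothesis, neither implication can be reversed.

\begin{thm}\label{counter}
There are ideals in noetherian local rings which satisfy {\rm(iii)} but not {\rm(ii)}, and ideals which satisfy {\rm(ii)} but not {\rm(i)}.
\end{thm}

The main work is the implication (N)$\Rightarrow$(i). We start from a power of $I$ and shrink it, one codimension at a time, until it has finite projective dimension. At each stage the ideal agrees with a perfect complex outside a closed set $W$, and we have to repair it at the generic points of $W$ without creating an obstruction in $K$-theory. This rests on two local results, which are of independent interest. In Section~\ref{sec-koszul} we show that a class of top Adams weight, with positive multiplicity on every branch, is a rational multiple of the class of a single Koszul complex. This takes the place of the Frobenius map. In Section~\ref{sec-local} we show that an ideal which agrees with a perfect complex on the punctured spectrum contains an ideal of finite projective dimension and finite colength, whose class we control. Section~\ref{sec-global} contains the proof of Theorem~\ref{main}, and Section~\ref{sec-examples} that of Theorem~\ref{counter}.

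The construction of modules of finite projective dimension by extending perfect complexes and killing homology with Koszul complexes goes back to Roberts and Srinivas \cite{RS}; see also \cite{FH}. The passage from perfect modules to cyclic ones was studied, in Grothendieck groups, by Smoke \cite{Sm}. The use of chains of primes and approximation in Section~\ref{sec-koszul} follows Kato and Saito \cite{KS}. Ma's counterexample to the dimension inequality \cite{Ma1} shows that a set satisfying (iii) can meet a component of $\Spec R$ in unexpectedly high codimension, which is why (N) involves all branches. The Witt vector obstruction in Section~\ref{sec-examples} is adapted from Bhatt \cite{Bh}.

In mixed characteristic, the implication (iii)$\Rightarrow$(N) uses a formula for $\chi_\infty$ from recent preprints, stated in the proof of Theorem~\ref{dutta}. It is not used anywhere else, and it is not needed when $R$ contains a field.

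\section{Preliminaries}

\subsection*{\texorpdfstring{$K$}{K}-theory with supports}
For a closed subset $W$ of a noetherian scheme $X$, let $K_n^W(X)$ be the $K$-theory of perfect complexes acyclic outside $W$. For a local ring $(A,\m)$ we write $K_n^\m(A)$. We use localization, excision and continuity as in \cite{TT}. In particular, $K_0^\m(A)=K_0^\m(\widehat A)$. Also, if $X=\Spec R$ and $\p_1,\dots,\p_s$ are generic points of $W$, then
\begin{equation}\label{germs}
\varinjlim_{x\notin\bigcup\p_i}K_0^{W\setminus V(x)}\bigl(X\setminus(W\cap V(x))\bigr)=\bigoplus_iK_0^{\p_i}(R_{\p_i}).
\end{equation}

\begin{thm}[{\cite[5.2.2]{TT}}]\label{extension}
A perfect complex on an open subset $X'\subseteq X$ is isomorphic to the restriction of a perfect complex on $X$ if and only if its class in $K_0(X')$ comes from $K_0(X)$.
\end{thm}

\subsection*{Adams operations}
Let $\psi(x)=x^2-2\lambda^2(x)$ be the second Adams operation. By \cite{BGMN}, the derived exterior square induces a natural pointed self-map of the $K$-theory space with supports. So $\psi$ acts on $K_n^W(X)$ for $n\geq0$, and commutes with pullback, enlargement of supports and boundary maps. On $K_0^W(X)$ it is the operation of \cite{GiS}. On the $K$-groups of a local ring it is the classical one; see \cite{KZ}.

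We say that a group $G$ with an action of $\psi$ has \emph{weights at most $w$} if $G_\BQ$ is the sum of the generalized eigenspaces for $2^0,\dots,2^w$. The one for $2^j$ is the \emph{weight $j$ part}, and taking it is exact on such groups. Put $\theta_w=\prod_{j=0}^w(\psi-2^j)$.

\begin{thm}[\cite{So,NS}]\label{soule}
If $A$ is a local ring and $n\geq 0$, then $K_n(A)$ has weights at most $n$. If the residue field is infinite, the weight $n$ part is spanned by the symbols $\{f_1,\dots,f_n\}$ with $f_i\in A^\times$.
\end{thm}

\subsection*{Dutta multiplicities}
Let $(B,\n)$ be a local domain of dimension $d$ which is a quotient of a regular local ring. The Dutta multiplicity $\chi_\infty\colon K_0^\n(B)\to\BQ$ is the localized Chern character $\mathrm{ch}_d$ evaluated on $[\Spec B]$; see \cite{Ro}. For a system of parameters $x$, we have $\chi_\infty(\Kos(x))=e(x;B)$. By \cite[Theorem 3.1]{KR},
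\begin{equation}\label{eigen}
\chi_\infty(\psi\alpha)=2^d\chi_\infty(\alpha).
\end{equation}
Suppose that $x\in\n$, that $C\subseteq\Spec B$ is closed with $C\cap V(x)=\{\n\}$, and that $\alpha\in K_0^C(\Spec B)$. The multiplicativity of localized Chern characters gives
\begin{equation}\label{slice}
\chi_\infty(\alpha\cdot[\Kos(x)])=\sum_{\q\in C\setminus\{\n\}}\chi_\infty(\alpha_\q)\,\ell\bigl(B/(\q,x)\bigr).
\end{equation}

\begin{thm}\label{dutta}
Let $F=(F_d\to\cdots\to F_0)$ be a complex of finite free $B$-modules with non-zero homology of finite length. Then $\chi_\infty(F)>0$.
\end{thm}
\begin{proof}
By flat base change and additivity over components, we may assume that $B$ is complete with algebraically closed residue field. If $B$ contains a field, the result is due to Roberts and Kurano--Roberts \cite[Theorem 1.2]{KR}.

In mixed characteristic, there is a $B$-algebra $B_\infty$, obtained by perfectoidization, and an additive normalized length $\ell_\infty$ with the following properties. First, $\ell_\infty(H_i(f;B_\infty))=0$ for $i>0$ and every system of parameters $f$, while $\ell_\infty(B_\infty/\n B_\infty)>0$ \cite[4.0.4, 4.0.10 and 4.0.20]{CLMST}. Second,
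\[
\chi_\infty(F)=\sum_i(-1)^i\ell_\infty\bigl(H_i(F\otimes B_\infty)\bigr),
\]
with all terms finite. This formula is Theorem 2.9 of Ma's 2026 preprint on Lech's conjecture. It is recalled in \cite[proof of Theorem 2.2]{Ma2}, and the method is that of \cite{OAI}.

As in \cite{Ma2}, choose $f$ acting null-homotopically on $F$. Then $H_i(F\otimes B_\infty)$ is a summand of $H_{i+d}(F\otimes\Kos(f)\otimes B_\infty)$. For $i>0$ this has normalized length zero, since $F$ has length $d$. As $F$ is not contractible, we get $H_0(F)\ne0$, and $H_0(F\otimes B_\infty)$ maps onto $B_\infty/\n B_\infty$.
\end{proof}

\subsection*{Notations for further use}
Tensor products of complexes are derived, $P^*$ is the derived dual of $P$, and $H_j(\Sigma P)=H_{j-1}(P)$. A complex is \emph{connective} if it has no homology in negative degrees. The total quotient ring of $A$ is $Q(A)$. We use prime avoidance in the following form: if $(a)+\fa$ lies in none of finitely many primes, then some element of $a+\fa$ lies in none of them. This allows us to choose the generators of a parameter ideal in general position.

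\section{Koszul classes and the top Adams weight}\label{sec-koszul}

Throughout this section, $(A,\m)$ is a Cohen-Macaulay local ring of dimension $d\geq1$. A \emph{Koszul class} is the class $[A/(x_1,\dots,x_d)]\in K_0^\m(A)$ of a system of parameters. It is additive in each $x_i$. Let $\Gamma(A)\subseteq K_0^\m(A)_\BQ$ be the span of the Koszul classes. Note that $A$ and $\widehat A$ have the same Koszul classes.

\begin{thm}\label{koszul}
\begin{enumerate}[\rm(a)]
\item $K_0^\m(A)$ has weights at most $d$, and its weight $d$ part lies in $\Gamma(A)$.
\item Let $\gamma\in\Gamma(A)$ satisfy $\chi_\infty(\gamma\otimes\widehat A/\fP)>0$ for every minimal prime $\fP$ of $\widehat A$. Then $\gamma$ is a positive rational multiple of a Koszul class.
\end{enumerate}
\end{thm}

\subsection*{Generators in top weight}
Let $(B,\n)$ be a noetherian local ring with punctured spectrum $U$. For a closed point $\p\in U$, we have the boundary map
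\[
\partial_{\p,\n}\colon K_{n+1}^\p(B_\p)=K_{n+1}^{\{\p\}}(U)\longrightarrow K_{n+1}(U)\longrightarrow K_n^\n(B).
\]

\begin{lemma}\label{weights}
Let $c=\dim B$ and $n\geq0$. Then $K_n^\n(B)$ has weights at most $n+c$. If $c\geq1$, its weight $n+c$ part is spanned by the images of the weight $n+c$ parts of the groups $K_{n+1}^\p(B_\p)$ with $\hgt\p=c-1$.
\end{lemma}
\begin{proof}
We use induction on $c$, the case $c=0$ being Theorem~\ref{soule}. Filter $K_{n+1}(U)$ by codimension of support. For $0\leq a\leq c-1$, the $a$-th graded piece is a subquotient of $\bigoplus_{\hgt\p=a}K_{n+1}^\p(B_\p)$, and so has weights at most $n+1+a$. The last step of the filtration is the image of this sum for $a=c-1$. Now use the exact sequence $K_{n+1}(U)\to K_n^\n(B)\to K_n(B)$, whose last term has weights at most $n$.
\end{proof}

\begin{lemma}\label{continuity}
Let $(B,\n)$ be Cohen-Macaulay of dimension one and $\eta\in K_n^\n(B)$. For $N\gg0$, we have $\{u\}\cdot\eta=0$ for all $u\in1+\n^N$.
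\end{lemma}
\begin{proof}
By \cite{Gr}, $K_n^\n(B)$ is the $K$-theory of the modules of finite length and finite projective dimension. This category is the union of the exact subcategories of modules killed by $\n^N$. So $\eta$ comes from one of them, on which $K_*(B)$ acts through $K_*(B/\n^N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{koszul}{\rm(a)}]
The residue fields at the minimal primes of $A$ are infinite. By Lemma~\ref{weights} and Theorem~\ref{soule}, it suffices to prove that
\[
\partial_{\p_{d-1},\p_d}\cdots\partial_{\p_0,\p_1}\{f_1,\dots,f_d\}\in\Gamma(A)
\]
for every chain of primes $\p_0\subsetneq\dots\subsetneq\p_d=\m$ and all $f_i\in A_{\p_0}^\times$. We use induction on $d$. Extend each $f_i$ by $1$ to an element of $Q(A)^\times$. The case $d=1$ is clear, since the boundary of $\{a/b\}$ is $\pm([A/(a)]-[A/(b)])$.

Let $d\geq2$ and fix $\p_2,\dots,\p_d$. For a height one prime $\p\subset\p_2$, let $\partial_\p\colon K_d(Q(A))\to K_{d-1}^\p(A_\p)$ be the boundary map. Let $\rho_\p\colon K_{d-1}^\p(A_\p)\to K_0^\m(A)$ be the composite of the boundary maps along $\p\subset\p_2\subset\dots\subset\p_d$. The localization sequence of the punctured spectrum of $A_{\p_2}$ gives
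\begin{equation}\label{reciprocity}
\sum_{\p\subset\p_2}\rho_\p\partial_\p=0.
\end{equation}
We must show that $\rho_\p\partial_\p\{f_1,\dots,f_d\}\in\Gamma(A)$. By multilinearity, we may assume that the $f_i$ are non-zerodivisors in $A$.

Suppose first that at most one $f_i$ lies in $\p$. If none does, the boundary is zero. Otherwise, say $f_1\in\p$ and put $D=A/(f_1)$. Then $\partial_\p\{f_1,\dots,f_d\}$ is, up to sign, the direct image of $\{f_2,\dots,f_d\}\in K_{d-1}(D_\p)$. Direct image commutes with boundary maps and takes $\Gamma(D)$ into $\Gamma(A)$. So induction applies.

In general, we modify $f_2,\dots,f_d$ in turn. Add to $f_i$ an element of the $\p$-primary ideal $A\cap f_i\p^NA_\p$, so that the sum avoids the minimal primes of $A$ and the height one primes, other than $\p$, which contain $f_1\cdots f_{i-1}$. This multiplies $f_i$ by an element of $1+\p^NA_\p$. By Lemma~\ref{continuity}, applied to the boundary of the symbol with $f_i$ omitted, it does not change $\partial_\p\{f_1,\dots,f_d\}$ when $N$ is large. In the end, each height one prime other than $\p$ contains at most one $f_i$. We conclude by \eqref{reciprocity} and the previous case.
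\end{proof}

\subsection*{Positive functionals}
For a one-dimensional local domain $D$, let $\ord_D\colon Q(D)^\times\to\BZ$ be the homomorphism with $\ord_D(a)=\ell(D/aD)$. If $C$ is a one-dimensional Cohen-Macaulay local ring, its \emph{order functions} are the maps $\ord_{\widehat C/\fP}$ on $Q(C)^\times$, where $\fP$ runs over the minimal primes of $\widehat C$. They are linearly independent.

\begin{lemma}\label{curve}
\begin{enumerate}[\rm(a)]
\item If all order functions are positive on $f\in Q(C)^\times$, then a power of $f$ lies in the maximal ideal of $C$.
\item A homomorphism $\mu\colon Q(C)^\times\to\BR$ which is non-negative on the non-zerodivisors of $C$ is a non-negative linear combination of the order functions.
\end{enumerate}
\end{lemma}
\begin{proof}
Completion changes neither $Q(C)^\times/C^\times$ nor its submonoid of principal ideals, so assume that $C$ is complete. The normalization of each $C/\fP$ is a discrete valuation ring. Hence in (a), the element $f$ is integral over $C$ and lies in the Jacobson radical of $C[f]$. The conductor of $C[f]$ contains a power of that radical, which proves (a).

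For (b), fix a parameter $x$. If all orders of $f$ vanish, then (a) gives $\mu(xf^n)\geq0$ for all $n\in\BZ$, so $\mu(f)=0$. Thus $\mu$ is a linear combination of the order functions. It is non-negative whenever all orders are positive, so its coefficients are non-negative.
\end{proof}

\begin{prop}\label{functional}
Let $A$ be complete, and let $\lambda\colon\Gamma(A)\to\BR$ be $\BQ$-linear and non-negative on Koszul classes. Write $\lambda(x)$ for its value on $[A/(x)]$. Then there are real numbers $c_\fP\geq0$, indexed by the minimal primes of $A$, such that $\lambda(x)=\sum_\fP c_\fP\,e(x;A/\fP)$ for all systems of parameters $x$.
\end{prop}
\begin{proof}
Note first that the functions $e(-;A/\fP)$ are linearly independent. Indeed, choose $x_1,\dots,x_{d-1}$ so that no two of the curves $V(\fP,x_1,\dots,x_{d-1})$ share a component. As functions of $x_d$, the multiplicities are then positive combinations of disjoint sets of order functions.

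We use induction on $d$. The case $d=1$ is Lemma~\ref{curve}(b), so let $d\geq2$.

\emph{Step 1: constants attached to divisors.}
For a non-zerodivisor $z\in\m$, induction applied to $A/(z)$ gives unique numbers $c_\q(z)\geq0$, indexed by the height one primes and zero unless $z\in\q$, such that
\begin{equation}\label{divisors}
\lambda(z,y)=\sum_\q c_\q(z)\,e(y;A/\q).
\end{equation}
By uniqueness, $c_\q(zz')=c_\q(z)+c_\q(z')$. So $c_\q$ extends to $Q(A)^\times$. An element which is a unit in $A_\q$ is a ratio of non-zerodivisors outside $\q$. Hence $c_\q$ factors through $Q(A_\q)^\times/A_\q^\times$, and by Lemma~\ref{curve}(b) it is a non-negative combination of the order functions of $A_\q$. In particular, $c_\q$ factors through $Q(A_\red)^\times$ and is non-negative on elements integral over $A_\q$.

Call $\q$ \emph{good} if $(A_\q)_\red$ is a discrete valuation ring, and let $v_\q$ be its valuation. All but finitely many $\q$ are good, and for these $c_\q=c(\q)v_\q$ with $c(\q)\geq0$. We identify good primes with primes of the normalization of $A_\red$. Call a non-zerodivisor in $\m$ good if its minimal primes are good.

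\emph{Step 2: symmetry.}
Let $\fr$ be a prime of height two, let $g\in\fr$ be good, and let $f\in Q(A_\red)^\times$ have valuation zero at the minimal primes of $g$. Then
\begin{equation}\label{symmetry}
\sum_{\q\subset\fr,\ g\notin\q}c_\q(f)\ord_{A_\fr/\q}(g)=\sum_{\q\subset\fr,\ g\in\q}c(\q)v_\q(g)\ord_{A_\fr/\q}(f).
\end{equation}
Indeed, both sides are homomorphisms in $f$, so we may assume that $f,g$ is part of a system of parameters of $A$. If $d=2$, the two sides are $\lambda(f,g)$ and $\lambda(g,f)$. If $d>2$, the associativity formula shows that they are the coefficients of $e(y;A/\fr)$ in $\lambda(f,g,y)$ and $\lambda(g,f,y)$.

\emph{Step 3: a maximum principle.}
Let $\fP\subset\fr$ be a minimal prime and $B$ the normalization of $(A/\fP)_\fr$. It is an excellent semilocal normal domain whose maximal ideals have height two. Choose a projective resolution $Y\to\Spec B$ \cite{Li}. For a height one prime $\p$ of $B$, let $\widetilde\p$ be its strict transform. Let $\p^*$ be the sum of $\widetilde\p$ and the exceptional $\BQ$-divisor which makes it orthogonal to all exceptional curves. For $\q\ne\p$, put $(\p\cdot\q)=\p^*\cdot\widetilde\q$, with lengths measured over $A_\fr$. This is Mumford's pairing. It is symmetric and non-negative, and it is positive exactly when $\p$ and $\q$ lie in a common maximal ideal.

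We claim that for every good $g\in\fr$ and every good prime $\p$ of $B$ not containing $g$,
\begin{equation}\label{average}
c(\p)\sum_{\q\ni g}v_\q(g)(\p\cdot\q)\leq\sum_{\q\ni g}c(\q)v_\q(g)(\p\cdot\q),
\end{equation}
where $\q$ runs over height one primes of $B$. Let $\Lambda$ be the finite set of closed points of the curves $\widetilde\q$ with $g\in\q$. By Fujita's vanishing theorem \cite[Theorem 1.5]{Kee}, there is an ample exceptional divisor $H$ such that $H^1(Y,\mathcal I_\Lambda(H-n\p^*))=0$ whenever $n\p^*$ is integral. For such $n>0$, we get a rational function $f_n$ whose divisor on $Y$ is $n\p^*-H+\Delta_n$, where $\Delta_n$ is effective and misses $\Lambda$. Thus $f_n\in B$ and $v_\p(f_n)\geq n$. Moreover, for $\q\ni g$ we have $v_\q(f_n)=0$ and
\[
\ord_{A_\fr/\q}(f_n)=n(\p\cdot\q)-H\cdot\widetilde\q.
\]
Extend $f_n$ by $1$ on the other factors of $Q(A_\red)$. After multiplying by a unit of $B$, it also has valuation zero at the minimal primes of $g$ not contained in $\fr$. Apply \eqref{symmetry} to $f_n$. All terms on the left are non-negative, and the term for $\p$ is at least $n$ times the left side of \eqref{average}. Dividing by $n$ and passing to the limit proves the claim.

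Now let $\q,\q'$ be good primes in a common maximal ideal of $B$. Choose good elements $z\in\q\cap\q'\cap A$ and $g\in\fr$ with no common minimal prime. Form a finite graph on the minimal primes of $zgB$, joining a prime of $z$ to a prime of $g$ when they lie in a common maximal ideal. By \eqref{average}, for both $g$ and $z$, the value of $c$ at each vertex is at most an average, with positive weights, of its values at the neighbours. Looking at a vertex where $c$ is largest, we see that $c$ is constant on each connected component. As $\q$ and $\q'$ have a common neighbour, $c(\q)=c(\q')$.

\emph{Step 4: conclusion.}
Let $\q,\q'\supset\fP$ be good, and choose a good $z\in\q\cap\q'$. The normalization of $A/\fP$ is a complete local domain. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, any two minimal primes of $z$ in it are joined by a chain of such primes, in which consecutive members lie in a common prime of height two. Hence $c(\q)=c(\q')$ by Step 3. Call this value $c_\fP$. For good $z$, equation \eqref{divisors} and the associativity formula give $\lambda(z,y)=\sum_\fP c_\fP\,e(z,y;A/\fP)$. Every parameter ideal is generated by a system of parameters whose first element is good, so the proof is complete.
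\end{proof}

\begin{lemma}\label{cone}
Let $\mathcal C\subseteq\Gamma(A)$ be the set of positive rational multiples of Koszul classes. Then $\mathcal C$ is closed under addition. For $\kappa\in\mathcal C$ and $\beta\in\Gamma(A)$, we have $N\kappa+\beta\in\mathcal C$ for $N\gg0$.
\end{lemma}
\begin{proof}
For $d=1$, this follows from Lemma~\ref{curve}(a). Let $d\geq2$. We put finitely many Koszul classes $\kappa=[A/(z)]$ and $\kappa_i=[A/(x_{i1},\dots,x_{id})]$ on a common curve.

Let $\fa_i=(x_{i1},\dots,x_{i,d-1})$. After changing generators, any two of the sets $V(\fa_i)$ and $V(z_d)$ meet only in $\m$. So for some $n$ there are $w_1',\dots,w_{d-1}'\in\bigcap_i\fa_i^2$ with $w_j'\equiv z_j^n$ modulo $z_d$. Choose $h_i\in z_d\bigcap_{k\ne i}\fa_k^2$ outside the minimal primes of $\fa_i$, and put
\[
w_j=w_j'+\sum_ih_ix_{ij},\qquad C=A/(w_1,\dots,w_{d-1}).
\]
Then $C$ is a one-dimensional Cohen-Macaulay ring and $[C/(z_d)]=n^{d-1}\kappa$. By Nakayama's lemma, $C_\p=(A/\fa_i)_\p$ at each minimal prime $\p$ of $\fa_i$. Let $f_i\in Q(C)^\times$ be $x_{id}$ at these primes and $1$ at the others.

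The homomorphism $Q(C)^\times\to K_0^\m(A)$ which sends $a\in C$ to $[C/(a)]$ is, up to sign, $f\mapsto\sum_\p\partial_{\p,\m}([C_\p]\cdot\{f\})$. Hence it sends $f_i$ to $\kappa_i$. The element $z_d^a\prod f_i^{b_i}$ has positive orders if $a>0$ and all $b_i\geq0$, and also if the $b_i$ are arbitrary and $a\gg0$. In both cases, Lemma~\ref{curve}(a) shows that $an^{d-1}\kappa+\sum b_i\kappa_i\in\mathcal C$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{koszul}{\rm(b)}]
We may assume that $A$ is complete. Suppose $\gamma\notin\mathcal C$ and fix $\kappa\in\mathcal C$. By Lemma~\ref{cone}, and because the Euler characteristic is positive on $\mathcal C$, the function
\[
\sigma(\beta)=\inf\{t\in\BQ\mid t\kappa-\beta\in\mathcal C\}
\]
is finite and sublinear on $\Gamma(A)$. It satisfies $\sigma(\pm\kappa)=\pm1$ and $\sigma(-\gamma)\geq0$, and $\sigma\leq0$ on $-\mathcal C$. By the Hahn--Banach theorem, there is a $\BQ$-linear $\lambda\leq\sigma$ with $\lambda(-\gamma)=\sigma(-\gamma)$. Then $\lambda\geq0$ on $\mathcal C$, $\lambda(\kappa)=1$ and $\lambda(\gamma)\leq0$. But Proposition~\ref{functional} gives $\lambda(\gamma)=\sum c_\fP\chi_\infty(\gamma\otimes A/\fP)$, with the $c_\fP$ non-negative and not all zero. This is a contradiction.
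\end{proof}

\section{Shrinking an ideal at the closed point}\label{sec-local}

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq1$ with punctured spectrum $U$, and let $J$ be an ideal of positive height, possibly $A$. Fix a system of parameters $z_1,\dots,z_d$ such that, for $i<d$, the element $z_i$ lies in no non-maximal associated prime of $A/(J,z_1,\dots,z_{i-1})$. Every parameter ideal has such generators, and the condition is preserved by taking powers of the $z_i$. Put
\[
\kappa=[A/(z)],\qquad C_n=A/(z_1^n,\dots,z_{d-1}^n),\qquad T_n=C_n/(z_d^n).
\]
Then $[T_n]=n^d\kappa$ and $T_n^*\cong\Sigma^{-d}T_n$. Also, $\varinjlim_n\Hom_{D(A)}(T_n,\Sigma^iY)=H^i_\m(Y)$ for every bounded complex $Y$.

\begin{defn}
A \emph{model} of $J$ is a perfect complex $P$ with a morphism $P\to J$ in $D(A)$ which is an isomorphism on $U$. A \emph{modification} of $P$ is a morphism $P'\to P$ from a perfect complex which is an isomorphism on $U$. Its \emph{cost} is the class of its cone in $K_0^\m(A)$.
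\end{defn}

A modification of a model is a model, and costs add under composition. For a model $P$, put
\[
\epsilon(P)=[\cone(P\to A)\otimes\Kos(z_1,\dots,z_{d-1})]\in K_0^\m(A).
\]
If $E$ is perfect with homology of finite length, then $[E\otimes\Kos(x)]=0$ for all $x\in A$. Hence, when $d\geq2$, modification does not change $\epsilon(P)$, and $\epsilon(P)=0$ if $\hgt J\geq2$.

\begin{prop}\label{local}
For every model $P$ and every $n\geq1$, there is a modification $L\to P$, with cost in $\BZ\kappa+\BZ\epsilon(P)$, such that $L$ is a module of projective dimension less than $d$ which maps onto $C_n$.
\end{prop}

The surjection onto $C_n$ is what drives the induction. It lets us remove homology without adding a free summand, so that the rank stays one.

\begin{proof}
We use induction on $d$. If $d=1$, then multiplication by $z_1^N$ on $A$ lifts to a map $A\to P$ for $N\gg0$. This is a modification of cost $N\kappa-\epsilon(P)$, and $C_n=A$. Now let $d\geq2$ and put $G=\BZ\kappa+\BZ\epsilon(P)$.

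\emph{Step 1: we may assume that $P$ is connective.}
The truncation $\tau_{<0}P$ has homology of finite length. So $P\to\tau_{<0}P$ factors through $P\to P\otimes T_N$ for $N\gg0$. The fibre $P_1$ of the latter map is a modification of $P$ of cost $N^d\kappa$, since $P$ has rank one, and $P_1\to P$ factors through $\tau_{\geq0}P$.

Let $E$ be the fibre of $P_1\to\tau_{\geq0}P$. It has homology of finite length, and $H_j(E)\to H_j(P_1)$ is onto for $j<0$. Suppose that the lowest homology of $P_1$ is in degree $j<0$. Choose a map $\Sigma^jT_N^r\to E$, for suitable $N$ and $r$, which is onto on $H_j$. The cone of $\Sigma^jT_N^r\to P_1$ still maps to $\tau_{\geq0}P$, and it has no homology in degrees at most $j$. Replacing $P_1$ by this cone changes the cost by a multiple of $\kappa$. After finitely many steps, $P_1$ is connective.

\emph{Step 2: shortening $P$.}
Let $P$ be connective, let $i$ be the largest integer with $H^i(P^*)\ne0$, and suppose that $i\geq d$. For $\p\in U$, the module $J_\p\cong P_\p$ has projective dimension at most $\hgt\p$. So the support of $H^b(P^*)$ in $U$ has dimension at most $d-1-b$. Hence $H^i(P^*)$ has finite length, and the hypercohomology spectral sequence gives $H^i(U,P^*)=0$. Therefore $H^i_\m(P^*)\to H^i(P^*)$ is onto.

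Given $0\ne a\in H^i(P^*)$, we thus get a map $T_N\to\Sigma^iP^*$ sending $1$ to $a$. Its dual is a map
\[
\phi\colon P\longrightarrow\Sigma^{i-d}T_N.
\]
The fibre $P'$ of $\phi$ is a modification of cost $\pm N^d\kappa$. We have $H^j(P'^*)=0$ for $j>i$, and $H^i(P'^*)=H^i(P^*)/Aa$. Moreover, $P'$ is connective if $\phi$ is onto on $H_0$, which is automatic for $i>d$. By repeating this, we may assume that $H^j(P^*)=0$ for $j>d$.

\emph{Step 3: creating a quotient.}
Let $P$ be a connective model and $\phi\colon P\to T_N$ any map. We claim that there are a modification $P'\to P$ with cost in $G$ and an exact triangle
\begin{equation}\label{room}
P\xrightarrow{\ \iota\ }P'\longrightarrow\overline L\longrightarrow\Sigma P,
\end{equation}
such that $\overline L$ is a module of projective dimension less than $d$ which maps onto $C_N$, and $\phi=\phi'\iota$ for some $\phi'\colon P'\to T_N$.

Put $\overline A=A/(z_1^N)$. By the choice of $z_1$, the ideal $J\overline A$ has positive height and $\overline P=P\otimes\overline A$ is a model of it. Let $\overline P_1$ be the fibre of $\overline\phi\colon\overline P\to T_N\otimes\overline A$. Apply the induction hypothesis to $\overline P_1$ and $z_2,\dots,z_d$. We get a modification $\overline L\to\overline P_1$, where $\overline L$ maps onto $C_N$ and $\pd_{\overline A}\overline L<d-1$. Thus $\pd_A\overline L<d$.

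The direct image $K_0^\m(\overline A)\to K_0^\m(A)$ sends $[\overline A/(z_2,\dots,z_d)]$ to $N\kappa$, $[T_N\otimes\overline A]$ to $0$, and $\epsilon(\overline P_1)$ to $N\epsilon(P)$. So the cone of $\overline L\to\overline P$ has class in $G$. Let $P'$ be the homotopy pullback of $P\to\overline P\leftarrow\overline L$. The map $P'\to P$ has the same cone as $\overline L\to\overline P$, so it is a modification with cost in $G$.

Since $\overline P$ is the cone of $z_1^N$ on $P$, we get the triangle \eqref{room}, whose last map is the composite $\overline L\to\overline P\to\Sigma P$. Its composite with $\Sigma\phi$ factors through $\overline L\to\overline P\to T_N\otimes\overline A$, which is zero. So $\phi$ extends to $P'$, proving the claim.

\emph{Step 4: conclusion.}
Suppose $H^d(P^*)\ne0$. Take $a$ and $\phi\colon P\to T_N$ as in Step 2, and apply Step 3. The complex $P'$ is connective, and $\iota$ induces isomorphisms $H^j(P'^*)\cong H^j(P^*)$ for $j\geq d$. The composite $\rho\colon P'\to\overline L\to C_N\to T_N$ is onto on $H_0$, and $\rho\iota=0$. Since $T_N$ is a cyclic module over a local ring, one of $\phi'$ and $\phi'+\rho$ is onto on $H_0$. Both restrict to $\phi$ along $\iota$. By Step 2, the fibre of the surjective one is a connective modification of $P'$, and the length of $H^d$ of its dual is smaller.

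After finitely many steps, $P$ is represented by a free complex in degrees $0,\dots,d-1$. Its positive homology has finite length, so by the acyclicity lemma $P$ is a module of projective dimension less than $d$. Finally, apply Step 3 with $\phi=0$ and $N=n$, and take $L=P'$.
\end{proof}

\begin{cor}\label{localcor}
Let $d\geq2$ and $\hgt J\geq2$. Let $P$ be a model of $J$ and $\kappa$ any Koszul class. For every $m\gg0$, there is an ideal $L\subseteq J$ of finite projective dimension, with $J/L$ of finite length, whose inclusion factors through a modification $L\to P$ of cost $m\kappa$.
\end{cor}
\begin{proof}
Choose generators $z$ as above for a parameter ideal of class $\kappa$. Since $\epsilon(P)=0$, Proposition~\ref{local} gives $L_0\to P$ of some cost $m_0\kappa$, and a surjection $L_0\to C_1$. As $L_0$ has positive depth, $L_0\to J$ is injective. For $m>m_0$, let $L$ be the kernel of $L_0\to C_1/(z_d^{m-m_0})$.
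\end{proof}

\section{The converse to the derived equivalence}\label{sec-global}

Let $X=\Spec R$, and assume that $R_\p$ is Cohen-Macaulay for all $\p\in Z$. If $(B,\n)$ is a test ring for a closed subset of $Z$, then
\begin{equation}\label{dim}
\dim B\geq\hgt(\n\cap R),
\end{equation}
because completion is flat and Cohen-Macaulay local rings are equidimensional. The following weakening of (N) passes to smaller closed sets.

\begin{defn}
A closed set $W\subseteq Z$ is \emph{positive} if there are $\alpha_1,\dots,\alpha_r\in K_0^W(X)_\BQ$ such that, for every test ring $B$ for $W$, the vector $(\chi_\infty(\alpha_k\otimes B))_k$ is positive in the lexicographic order.
\end{defn}

\begin{lemma}\label{descent}
Let $W$ be positive of codimension at least $c\geq1$, and let $\p_1,\dots,\p_s$ be its points of height $c$.
\begin{enumerate}[\rm(a)]
\item There is $\gamma\in K_0^W(X)$ whose localization at each $\p_i$ is a Koszul class.
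\item Every closed $W_0\subseteq W$ of codimension greater than $c$ lies in a positive closed set $W'\subseteq W$ of codimension greater than $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $t\gg0$, the class $\alpha=\sum_kt^{r-k}\alpha_k$ has positive Dutta multiplicity on each of the finitely many rings $\widehat{R_{\p_i}}/\fP$. By \eqref{eigen}, so does $\theta_{c-1}^N\alpha$. For $N\gg0$, its localization at $\p_i$ has weight $c$. By Theorem~\ref{koszul}, this localization is a positive rational multiple of a Koszul class. A sufficiently divisible multiple of $\theta_{c-1}^N\alpha$ gives $\gamma$.

(b) For $N\gg0$, the classes $\theta_c^N\alpha_k$ vanish at every $\p_i$, by Lemma~\ref{weights}. By \eqref{germs} and localization, there is $x\notin\bigcup\p_i$ such that they come from classes $\beta_k\in K_0^{W'}(X)_\BQ$, where $W'=W\cap V(x)$. Replacing $x$ by a multiple, we may assume that $W_0\subseteq W'$. We claim that the sequence
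\[
\alpha_1\cdot[\Kos(x)],\ \dots,\ \alpha_r\cdot[\Kos(x)],\ \beta_1,\ \dots,\ \beta_r
\]
shows that $W'$ is positive.

Let $B$ be a test ring for $W'$ and $C$ the preimage of $W$ in $\Spec B$. Then $\dim C\leq1$. If $\dim C=1$, the localizations of $B$ at the generic points of $C$ are test rings for $W$. By \eqref{slice}, the first $r$ multiplicities then form a positive combination of lexicographically positive vectors. If $\dim C=0$, the first $r$ multiplicities vanish and $B$ is a test ring for $W$. We have $b=\dim B>c$ by \eqref{dim}, and by \eqref{eigen}
\[
\chi_\infty(\beta_k\otimes B)=\prod_{j=0}^c(2^b-2^j)^N\cdot\chi_\infty(\alpha_k\otimes B).
\]
The factor is positive, which proves the claim.
\end{proof}

\begin{lemma}\label{step}
Let $W$ be positive of codimension at least $c\geq2$. Let $J$ be an ideal of height at least two which is isomorphic, over $X\setminus W$, to a perfect complex on $X$. Then there are an ideal $J'\subseteq J$, with $J/J'$ supported on $W$, and a positive closed set $W'\subseteq W$ of codimension at least $c+1$, such that $J'$ is isomorphic, over $X\setminus W'$, to a perfect complex on $X$.
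\end{lemma}
\begin{proof}
Let $P$ be the given perfect complex and $W=V(w_1,\dots,w_t)$. For $N\gg0$, the isomorphism over $X\setminus W$ extends to a morphism to $J$ from the fibre of $P\to P\otimes\Kos(w_1^N,\dots,w_t^N)$. So we may assume that it is induced by a morphism $P\to J$.

Take $\p_i$ and $\gamma$ as in Lemma~\ref{descent}. By Corollary~\ref{localcor}, for one sufficiently large $m$ there are ideals $L_i\subseteq J_{\p_i}$ of finite colength and finite projective dimension, with modifications $L_i\to P_{\p_i}$ of cost $m\gamma_{\p_i}$ lifting the inclusions. Let $J'$ be the intersection of $J$ with the contractions of the $L_i$. Then $J/J'$ is supported on $W$ and $J'_{\p_i}=L_i$.

For $x\notin\bigcup\p_i$, put $X'=X\setminus(W\cap V(x))$. For suitable $x$, the ideal $J'$ is perfect on $X'$, since the locus of finite projective dimension is open. The cone $E$ of $P\to J$ is supported on $W$. Hence, for each $j$, the direct limit over $x$ of the groups $\Hom_{X'}(J',\Sigma^jE)$ is the sum of the corresponding groups over the rings $R_{\p_i}$. Using this for $j=0$ and $j=-1$, we see that for suitable $x$ the inclusion $J'\subseteq J$ lifts to a map $J'\to P$ on $X'$ which induces the given maps $L_i\to P_{\p_i}$.

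The cone of this map is perfect and supported on $W$, with class $m\gamma_{\p_i}$ at $\p_i$. By \eqref{germs}, after changing $x$ once more, its class is the restriction of $m\gamma$. Thus $[J']=[P]-m\gamma$ in $K_0(X')$. By Theorem~\ref{extension}, the restriction of $J'$ to $X'$ extends to a perfect complex on $X$. Finally, apply Lemma~\ref{descent}(b) to $W\cap V(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are \cite[Lemma 5.1]{GS1}.

(iii)$\Rightarrow$(N): Let $F$ be a finite projective resolution of a module with support $Z$. Let $(B,\n)$ be a test ring and $\q=\n\cap R$. The minimal resolution of the module over $R_\q$ has length at most $\hgt\q$, which is at most $\dim B$ by \eqref{dim}. After tensoring with $B$, it has non-zero homology of finite length. Theorem~\ref{dutta} gives $\chi_\infty(F\otimes B)>0$.

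(N)$\Rightarrow$(i): We may assume that $X$ is connected. It suffices to find, for each $n$, an ideal of finite projective dimension contained in $I^n$ and with zero set $Z$. If $Z$ contains a minimal prime, then its residue field is a test ring, so $F$ has positive rank. The rank is constant on $X$. Hence $Z=X$, and the zero ideal works.

Otherwise, $Z$ is positive of codimension at least one. Take $\gamma$ as in Lemma~\ref{descent}(a) with $c=1$, so that $\gamma_{\p_i}=[R_{\p_i}/(x_i)]$. As $Z$ contains no point of depth zero, the determinant of $\gamma$ defines a Cartier divisor supported on $Z$, with local equation $x_i$ at $\p_i$ \cite{KM}. It is effective, because the $\p_i$ are the only points of $Z$ of depth one. The ideal of a large multiple of it is an invertible ideal $\mathfrak d$ with $V(\mathfrak d)\subseteq Z$ and $\mathfrak d_{\p_i}\subseteq I^n_{\p_i}$ for all $i$.

Put $J_2=(I^n:\mathfrak d)$. Its zero set lies in $Z$ and has codimension at least two. By Lemma~\ref{descent}(b), it lies in a positive closed set $W_2\subseteq Z$ of codimension at least two. Outside $W_2$, the ideal $J_2$ is isomorphic to $R$. Repeated application of Lemma~\ref{step} gives ideals $J_2\supseteq J_3\supseteq\cdots$ with zero sets in $W_2$, and closed sets $W_2\supseteq W_3\supseteq\cdots$, such that $W_c$ has codimension at least $c$ and $J_c$ is perfect outside $W_c$. As $X$ is noetherian, $W_c$ is empty for $c\gg0$. Then $\mathfrak dJ_c\cong\mathfrak d\otimes J_c$ has finite projective dimension, lies in $I^n$, and has zero set $Z$.
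\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Part (a) is immediate. In (b), necessity follows from (iii). Conversely, let $B$ be a test ring. By the irreducibility hypothesis and going-down, its closed point lies over a generic point $\q$ of $Z$, and a regular system of parameters $y$ of $R_\q$ is a system of parameters of $B$. By d\'evissage, $[F_\q]=\chi\cdot[\Kos(y)]$, where $\chi>0$ is the given Euler characteristic. So $\chi_\infty(F\otimes B)=\chi\cdot e(y;B)>0$, and (N) holds.
\end{proof}

\section{Remarks on rings which are not Cohen-Macaulay}\label{sec-examples}

\subsection*{A reformulation of the derived equivalence}

\begin{lemma}\label{enough}
Over any noetherian ring, {\rm(ii)} holds if and only if each $R/I^n$ is a quotient of a module in $\CH_Z$.
\end{lemma}
\begin{proof}
Assume (ii). The Koszul complex on generators of $I^n$ is quasi-isomorphic to a bounded complex $C$ over $\CH_Z$. As $C$ is exact in negative degrees, its module of $0$-cycles lies in $\CH_Z$. It maps onto $H_0(C)=R/I^n$.

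Conversely, suppose that the condition holds. Then every object of the category $\mathcal M_Z$ of all modules supported on $Z$ is a quotient of an object of $\CH_Z$. Since $\CH_Z$ is closed under extensions and kernels of surjections, $D^b(\CH_Z)\to D^b(\mathcal M_Z)$ is fully faithful \cite[Theorem 12.1]{Kel1}. The target is the bounded derived category of modules with homology supported on $Z$ \cite[1.15]{Kel2}. An object of $D^b_Z(\mathcal P)$ therefore has a resolution by a complex over $\CH_Z$ which vanishes in low degrees. Its syzygies in high degrees are perfect, so a truncation gives a bounded resolution over $\CH_Z$.
\end{proof}

\begin{lemma}\label{transfer}
Let $S$ be a regular local ring and $\fa$ a proper ideal of height $c\geq1$. Let $\Omega$ be the $c$-th syzygy of the residue field $k$. Put $R=S\ltimes\Omega$ and $I=\fa R$.
\begin{enumerate}[\rm(a)]
\item If $N$ is an $S$-module with $\pd_SN\leq c$, then $\pd_R(N\otimes_SR)<\infty$.
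\item $I$ satisfies {\rm(ii)} if and only if each $S/\fa^n$ is a quotient of an $S$-module of projective dimension at most $c$ supported on $V(\fa)$. In that case, $H^i_\fa(S)=0$ for $i>c$.
\item If $I$ has efpd, then $S/J$ is Cohen-Macaulay for some ideal $J$ with $\sqrt J=\sqrt\fa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds since $\Tor_i^S(N,\Omega)=\Tor_{i+c}^S(N,k)=0$ for $i>0$. In the other direction, $R$ has depth $c$, so a finite minimal free resolution over $R$ has length at most $c$. It stays acyclic after tensoring with $S$, by the Buchsbaum--Eisenbud criterion: the grade of an ideal of $R$ is at most its height, which is the grade of its image in $S$. This proves (c) and, with Lemma~\ref{enough}, the equivalence in (b).

Finally, if a module $N$ as in (b) maps onto $S/\fa^n$, then $S/\fa^m\to S/\fa^n$ factors through $N$ for $m\gg0$. So it induces zero on $\Ext^i_S(-,S)$ for $i>c$.
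\end{proof}

\subsection*{Counter-examples}
The next two examples prove Theorem~\ref{counter}.

\begin{eg}[(iii) does not imply (ii)]
Let $S=k[[x_1,\dots,x_4]]$ and $\fa=(x_1,x_2)\cap(x_3,x_4)$. By Lemma~\ref{transfer}(a), applied to $S/(x_1,x_2)\oplus S/(x_3,x_4)$, the ideal $I$ satisfies (iii). The Mayer--Vietoris sequence gives $H^3_\fa(S)\ne0$, so (ii) fails.

For a second example, let $\fa$ be generated by the maximal minors of a generic $2\times3$ matrix over $\BQ$, localized at the origin. Then $R/I$ has finite projective dimension, but $H^3_\fa(S)\ne0$ \cite{BS}. So Corollary~\ref{maincor}(a) also needs the Cohen-Macaulay hypothesis.
\end{eg}

\begin{eg}[(ii) does not imply (i)]\label{k3}
Let $k$ be algebraically closed of characteristic $p>0$, and let $Y$ be a K3 surface over $k$ of finite height $h\geq2$. For odd $p$, one can take the Kummer surface of the product of an ordinary and a supersingular elliptic curve. Write $F$ for the Frobenius. Since $h\geq2$, it acts as zero on $H^2(Y,\CO_Y)$. Since $h<\infty$, the module $H^2(Y,W\CO_Y)=\varprojlim H^2(Y,W_n\CO_Y)$ is free of rank $h$ over the Witt ring $W(k)$ \cite{AM}. The relation $VF=p$ shows that $F$ is injective on it.

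\emph{A vector bundle.}
Let $\mathcal B$ be the kernel of the trace map $F_*\CO_Y\to\CO_Y$, where we identify $\omega_Y$ with $\CO_Y$. The trace is surjective. It is bijective on $H^2$, and by duality it is zero on $H^0$. Hence $1\in H^0(\mathcal B)$, $H^1(\mathcal B)=k$ and $H^2(\mathcal B)=0$. By Serre duality, there is an extension
\[
0\to\CO_Y\to\mathcal V\to\mathcal B\to0
\]
whose connecting map $H^1(\mathcal B)\to H^2(\CO_Y)$ is bijective. As $H^1(\CO_Y)=0$, we get $H^1(\mathcal V)=H^2(\mathcal V)=0$, and $1$ lifts to a section of $\mathcal V$.

Choose $\CO_Y(1)$ so ample that, for $\mathcal E=\mathcal V$ and $\mathcal E=\CO_Y$ and all $j>0$,
\[
H^1(\mathcal E(j))=H^2(\mathcal E(j))=H^0(\mathcal E(-j))=H^1(\mathcal E(-j))=0.
\]
Let $\mathcal L=\CO_Y(1)\boxtimes\CO(1)$ on $Y'=Y\times\mathbb P^1$, and let $\pi\colon Y'\to Y$ be the projection. Let $T$ be the section ring of $\mathcal L$, localized at its irrelevant ideal. It has dimension four. Write $T=S/\fa$ with $S$ a localized polynomial ring, and define $R$ and $I$ as in Lemma~\ref{transfer}.

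\emph{The ideal $I$ satisfies {\rm(ii)}.}
The K\"unneth formula gives $H^i(Y',\pi^*\mathcal V\otimes\mathcal L^j)=0$ for $i=1,2$ and all $j$. So the localization $M$ of $\bigoplus_jH^0(Y',\pi^*\mathcal V\otimes\mathcal L^j)$ is a maximal Cohen-Macaulay $T$-module, and $\pd_SM=c$. The maps $\pi^*\mathcal V\to\pi^*F_*\CO_Y\to F_*\CO_{Y'}$ give a map $M\to F_*T$ whose image contains $1$. By adjunction over $S$, we get a surjection $F^*M\to S/\fa$, and hence surjections $(F^{e+1})^*M\to S/\fa^{[p^e]}$ for all $e$. Frobenius is flat on $S$, so these modules have projective dimension $c$ and support $V(\fa)$. Lemma~\ref{transfer}(b) applies.

\emph{The ideal $I$ does not have efpd.}
By Lemma~\ref{transfer}(c), it suffices to show that $S/J$ is not Cohen-Macaulay when $\sqrt J=\fa$. Suppose that it is. Let $U$ and $U'$ be the punctured spectra of $T$ and $S/J$. Then $H^2(U',\CO)=0$, and hence $H^2(U',W_n\CO)=0$ for all $n$. Choose $e$ with $\fa^{[p^e]}\subseteq J$. The map $F^e$ on $\CO_U$ factors through $\CO_{U'}$ by ring homomorphisms. So $F^e$ kills $H^2(U,W_n\CO)$ for every $n$.

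On the other hand, $H^i(U,\CO)=\bigoplus_jH^i(Y',\mathcal L^j)$ for $i>0$. By the K\"unneth formula, $H^1(U,\CO)=0$ and the map $U\to Y$ is injective on $H^2(-,\CO)$. Induction on $n$, using the sequences $0\to\CO\to W_n\CO\to W_{n-1}\CO\to0$, shows that $H^1(U,W_n\CO)=0$ and that $H^2(Y,W_n\CO)\to H^2(U,W_n\CO)$ is injective. Thus $F^e$ kills $H^2(Y,W\CO_Y)$, a contradiction.
\end{eg}

\begin{rmk}
Singh and Walther \cite{SW} studied the analogous cones over the product of an elliptic curve and $\mathbb P^1$. In Example~\ref{k3}, the ideal $\fa$ has cohomological dimension equal to its height, and every power of it is the annihilator of a quotient of a Cohen-Macaulay module with support $V(\fa)$. Yet $\fa$ is not set-theoretically Cohen-Macaulay. The obstruction uses the ring structure of $S/J$, which is why it separates (i) from (ii). Theorem~\ref{main} shows that no such obstruction arises when the ambient ring $R$ is Cohen-Macaulay.
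\end{rmk}

\end{document}
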